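\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\pr{\operatorname{pr}}
\newcommand{\ol}{\overline}

\title[Exceptional minimal sets in higher codimension]{Exceptional minimal sets of foliations with ample normal determinant}
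\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Brunella conjecture predicts that, on a projective manifold of dimension $n\geq 2r+1$, a foliation of codimension $r$ with ample normal determinant has no leaf staying away from the singular set. We show that this conclusion fails whenever $r<n\leq 2r-2$, even on rational manifolds. The conjectured bound can therefore be lowered by at most two. We also prove, in every dimension and codimension, that a minimal set avoiding the singularities of such a foliation is never transverse to a fibration.
\end{abstract}

\maketitle

\section{Introduction}

Consider a singular holomorphic foliation $\cF$ of codimension $r$ on a projective manifold $X$ of dimension $n>r$. If the determinant of its normal sheaf $N_\cF$ is ample, Bott's vanishing theorem forces $\cF$ to have singularities. The Poincar\'e--Bendixson problem in this setting, which goes back to Camacho, Lins Neto and Sad \cite{CLS} for the projective plane, asks whether the closure of each leaf must contain one of them.

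\bigskip
For $r=1$ and $n\geq 3$ the answer is yes. Brunella \cite{Brunella1} conjectured this, and Adachi and Brinkschulte \cite{AB} proved it, after the cases of projective spaces \cite{LinsNeto}, tori \cite{Brunella2} and manifolds with cyclic Picard group \cite{BP}. Corr\^ea and Fern\'andez-P\'erez \cite{CF} proposed a version in higher codimension. We quote it in the form given by Corr\^ea, Fern\'andez-P\'erez and Soares \cite{CFS}.

\begin{Conjecture}
If $\det N_\cF$ is ample and $n\geq 2r+1$, then every leaf of $\cF$ accumulates to $\Sing(\cF)$.
\end{Conjecture}

It is not evident that the conjecture needs a restriction on $n$, let alone one that grows like $2r$. We show that it does.

\begin{MainTheorem}
Let $n$ and $r$ be integers with $r<n\leq 2r-2$. There are a rational projective manifold $X$ of dimension $n$ and a holomorphic foliation $\cF$ of codimension $r$ on $X$ such that $\det N_\cF$ is ample and $\cF$ has an exceptional minimal set. This set is disjoint from $\Sing(\cF)$, contains no compact leaf, and is transversally a Cantor set.
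\end{MainTheorem}

The leaves can thus have any dimension $p\geq 1$, as soon as the codimension is at least $p+2$.

\bigskip
The familiar exceptional minimal sets come from flat bundles. For instance, the normal bundle of a Riccati foliation can be positive near such a set \cite[Example 4.2]{Brunella1}. We know of no example in the literature for which the positivity holds on the whole manifold. Our second result shows that flat bundles cannot provide one, even after a birational modification away from the minimal set. It confirms the conjecture for minimal sets of suspension type, without any condition on $n$ and $r$.

\begin{Theorem}\label{thm:fibration}
Let $\cF$ be a foliation of dimension $p\geq1$ on a projective manifold $X$, with $\det N_\cF$ nef and big. Let $M$ be a nonempty compact $\cF$-invariant set disjoint from $\Sing(\cF)$. Then no rational map from $X$ to a projective manifold of dimension $p$ is holomorphic near $M$ and locally biholomorphic on every leaf of $M$.
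\end{Theorem}

These results fall short of a solution of the problem. We do not decide the conjecture itself, nor the cases $n=2r-1$ and $n=2r$, which include foliations by curves on $\PP^3$ and $\PP^2$ (see \cite{CR} for recent work on surfaces). Moreover, in our examples $\det N_\cF$ is ample but $N_\cF$ is not, so they say nothing about the stronger positivity hypotheses considered in \cite{CF} and \cite{Brinkschulte}.

\bigskip
Here is an outline of the construction. We begin with a Riccati foliation on a rational surface $Y$ whose monodromy group has a very thin limit set. Its normal bundle is not ample. However, an ample line bundle on $Y$ carries a flat connection along the leaves, with poles only on curves that miss the limit set. The product foliation $\cG$ on $Y^k$ inherits this property (\S\ref{sect:step1}).

This is where the situation differs from that of \cite{AB}. There, a holomorphic connection in all directions localizes the first Chern class and leads to a contradiction. A connection along the leaves of $\cG$ causes no contradiction, and we use it as a building block.

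Given a general section $s$ of a high power of the ample bundle, we cut each leaf of $\cG$ into the level sets of $s$, computed in flat frames. This produces a foliation $\cF$ of dimension $k-1$ and codimension $k+1$. The power of the ample bundle appears as a factor of $\det N_\cF$ and makes it ample (\S\ref{sect:step2}).

The zero level of $s$ does not depend on the frame. Its intersection with the compact invariant set of $\cG$ is therefore invariant under $\cF$. It is nonempty by the maximum principle, and it misses $\Sing(\cF)$ because the limit set is thin (\S\ref{sect:step3}).

Theorem \ref{thm:fibration} is proved in \S\ref{sect:fibration} by means of weak positivity. The argument is modelled on the fact that a relative anticanonical divisor is never ample, due to Koll\'ar, Miyaoka and Mori \cite{KMM} and applied to foliations by Araujo and Druel \cite{AD}.

\subsection*{Notations and conventions}
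Manifolds are connected. We write $\cH^s$ for the $s$-dimensional Hausdorff measure. For an effective divisor $P$, we denote by $\sigma_P$ the canonical section of $\cO(P)$. Tensor products of line bundles are sometimes written additively.

\section{Preliminaries}\label{sect:preliminaries}

\subsection{Holomorphic foliations}
Let $X$ be a projective manifold of dimension $n$, and let $0<r<n$.

\begin{Definition}
A \emph{foliation} $\cF$ of codimension $r$ on $X$ is given by a line bundle $L$ and a section $\omega\in H^0(X,\Omega^r_X\otimes L)$ such that:
\begin{enumerate}
\item the zero set of $\omega$ has codimension at least two;
\item near a general point, $\omega$ is a multiple of $dt_1\wedge\dots\wedge dt_r$ for some holomorphic functions $t_1,\dots,t_r$.
\end{enumerate}
The zero set of $\omega$ is the \emph{singular set} $\Sing(\cF)$, and $n-r$ is the \emph{dimension} of $\cF$.
\end{Definition}

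The kernel of $\omega$ is the tangent sheaf $T_\cF$. The normal sheaf is $N_\cF=T_X/T_\cF$, and $L\simeq\det N_\cF$. Around each point outside $\Sing(\cF)$ there are \emph{foliated coordinates} $(z,t)\in\C^{n-r}\times\C^r$, in which the plaques are the level sets of $t$.

\begin{Definition}
Let $M\subset X\setminus\Sing(\cF)$ be nonempty and compact. We call $M$ \emph{invariant} if it is a union of leaves, and \emph{minimal} if, in addition, it has no smaller nonempty compact invariant subset. A minimal set is \emph{exceptional} if it is neither a single leaf nor all of $X$.
\end{Definition}

By Zorn's lemma, each such invariant set contains a minimal one. The next fact is classical.

\begin{Proposition}\label{prop:compactleaf}
If $\det N_\cF$ is ample, then $\cF$ has no compact leaf.
\end{Proposition}

\begin{proof}
Along a leaf, the transition functions of $\det N_\cF$ between foliated charts are locally constant. Hence its real first Chern class vanishes on the leaf. This is impossible for an ample line bundle on a compact submanifold of positive dimension.
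\end{proof}

We shall measure the thinness of invariant sets with the following observation.

\begin{Lemma}\label{lem:measure}
If $A\subset\R^l$ and $\cH^s(A)=0$, then $\cH^{s+d}(A\times\R^d)=0$.
\end{Lemma}

\begin{proof}
Cover $A$ by balls $B_i$ of diameters $d_i<1$ with $\sum d_i^s$ arbitrarily small. The set $B_i\times[0,1]^d$ is covered by $O(d_i^{-d})$ sets of diameter $O(d_i)$. So $\cH^{s+d}(A\times[0,1]^d)=0$, and $\R^d$ is a countable union of unit cubes.
\end{proof}

\subsection{Divisors that are flat along a foliation}
Let $\cG$ be a foliation on $X$ given by a form $\omega$, and let $E$ be a reduced divisor containing $\Sing(\cG)$.

\begin{Definition}\label{def:flat}
A divisor $D$ is \emph{$\cG$-flat outside $E$} if there is a rational $1$-form $\eta$ on $X$ such that $\omega\wedge d\eta=0$ and such that
\[
\omega\wedge\Big(\eta-\frac{d\delta}{\delta}\Big)
\]
is holomorphic outside $E$ for every local meromorphic equation $\delta$ of $D$.
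\end{Definition}

In other words, $\cO(D)$ has a flat partial connection along $\cG$ with poles in $E$. These divisors form a group. It contains the divisors supported in $E$ (take $\eta=0$) and the divisor of any rational function $g$ (take $\eta=dg/g$).

\begin{Lemma}\label{lem:primitive}
In this situation, every point of $X\setminus E$ has a neighborhood carrying a holomorphic function $\varphi$ with $\omega\wedge(\eta-d\delta/\delta)=\omega\wedge d\varphi$.
\end{Lemma}

\begin{proof}
Take foliated coordinates $(z,t)$ on a polydisc. Modulo the $dt_i$, the form $\eta-d\delta/\delta$ equals $\alpha=\sum_j\alpha_j\,dz_j$, and the $\alpha_j$ are holomorphic by Definition \ref{def:flat}. The equation $\omega\wedge d\eta=0$ says that $d_z\alpha=0$. The Poincar\'e lemma with holomorphic parameter $t$ gives $\alpha=d_z\varphi$.
\end{proof}

\subsection{Weak positivity}
A torsion-free coherent sheaf $\cE$ on a projective manifold $B$ is \emph{weakly positive} if, for each ample line bundle $A$ and each integer $\alpha>0$, there is an integer $\beta>0$ such that
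\[
(\Sym^{\alpha\beta}\cE)^{**}\otimes A^{\beta}
\]
is generated by global sections at a general point. The following theorem extends work of Viehweg and will be used only in \S\ref{sect:fibration}.

\begin{Theorem}[{Campana \cite[Theorem 4.13]{Campana}, Fujino \cite[Theorem 1.1]{Fujino}}]\label{thm:wp}
Let $f\colon X\to B$ be a surjective morphism of projective manifolds. Let $\Theta$ be an effective $\Q$-divisor such that $(X,\Theta)$ is log canonical, and let $m>0$ be an integer such that $m\Theta$ is integral. Then $f_*\cO_X(m(K_{X/B}+\Theta))$ is weakly positive.
\end{Theorem}

\section{Construction of the minimal sets}\label{sect:proof}

\begin{proof}[Proof of the Main Theorem]
Put $p=n-r$, so that $p\geq1$ and $r\geq p+2$. It is enough to treat the case $r=p+2$. Indeed, suppose that $(X,\cF)$ is an example given by a form $\omega$, with exceptional minimal set $M$. Let $\nu$ be a nowhere vanishing section of $K_{\PP^j}\otimes\cO(j+1)$. Then $\omega\wedge\nu$ defines a foliation on $X\times\PP^j$ of the same dimension, with ample normal determinant $\det N_\cF\boxtimes\cO(j+1)$. It has $M\times\{\mathrm{pt}\}$ as an exceptional minimal set.

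From now on, set $k=p+1\geq2$. We construct a foliation of codimension $k+1$ on a rational manifold of dimension $2k$.

\subsection{First step}\label{sect:step1}
This step produces a foliation $\cG$ of dimension $k$, a thin invariant set, and an ample divisor that is $\cG$-flat near this set.

Fix $0<\rho<1$ with
\begin{equation}\label{eq:rho}
2^k\rho^4<1.
\end{equation}
For $j=1,2,3$, let $U_j=\{|z-2j|<\rho\}$ and
\[
\tau_j(z)=2j+\frac{\rho^2}{z-2j}.
\]
The involution $\tau_j$ exchanges $U_j$ with the exterior of $\ol U_j$. On $\partial U_j$ it acts as a reflection, with fixed points $2j\pm\rho$. By Klein's combination theorem \cite{Maskit}, the group $\Gamma$ generated by the $\tau_j$ is a free product of three groups of order two. Its limit set $K$ is a Cantor set, and it acts properly discontinuously on $O=\PP^1\setminus K$, with fundamental domain $\PP^1\setminus\bigcup_jU_j$.

The quotient $O/\Gamma$ is obtained from this domain by folding its three boundary circles, so it is a sphere. The quotient map $O\to\PP^1$ has six branch values $e_1,\dots,e_6$, each of order two. We choose an affine coordinate $\xi$ on this quotient for which all the $e_i$ are finite.

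If $i\neq j$, then $\tau_j(\ol U_i)\subset U_j$ and $|\tau_j'|\leq\rho^2$ on $\ol U_i$. For each $\ell$, the set $K$ is covered by the discs $\tau_{j_1}\cdots\tau_{j_{\ell-1}}(\ol U_{j_\ell})$ in which consecutive indices differ. There are $3\cdot2^{\ell-1}$ of them, each of diameter at most $2\rho^{2\ell-1}$. Hence $K^k$ is covered by $O(2^{k\ell})$ sets of diameter $O(\rho^{2\ell})$, and \eqref{eq:rho} gives
\begin{equation}\label{eq:thin}
\cH^2(K^k)=0.
\end{equation}

\bigskip
Let $\Gamma$ act diagonally on $O\times\PP^1$, with coordinates $(z,t)$, and put $Y_0=(O\times\PP^1)/\Gamma$. The subgroup of words of even length acts freely on $O$. The quotient of $O\times\PP^1$ by this subgroup is a $\PP^1$-bundle over a compact curve, and $Y_0$ is the quotient of this bundle by an involution. So $Y_0$ is projective, and $\Gamma$-invariant meromorphic forms on $O\times\PP^1$ descend to rational forms on it.

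The action on $O\times\PP^1$ is free except at the points $(z,t)$ where $z$ and $t$ are fixed by the same conjugate of some $\tau_j$. These give twelve ordinary double points of $Y_0$, two over each $e_i$. Let $Y\to Y_0$ be the minimal resolution, and let $\pi\colon Y\to\PP^1$ be induced by the first projection. The general fibre of $\pi$ is $\PP^1$, so $Y$ is a rational surface. The six singular fibres have the form
\begin{equation}\label{eq:fibre}
\pi^*(e_i)=2C_i+E_i'+E_i'',
\end{equation}
where $E_i'$ and $E_i''$ are the exceptional curves.

The diagonal $\{z=t\}$ induces a section $\Delta\subset Y$ of $\pi$. Put
\[
E_Y=\Delta+\sum_{i=1}^6(E_i'+E_i''),\qquad M_Y=(O\times K)/\Gamma.
\]
The set $M_Y$ is compact. It is disjoint from $E_Y$, because the diagonal and the points with nontrivial stabilizer lie in $O\times O$. The curves $O\times\{t\}$ induce a foliation $\cG_Y$ on $Y$. Its singularities lie on the exceptional curves, and $M_Y$ is invariant under it.

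\begin{Claim}\label{claim:flat}
For every divisor $D$ on $Y$, the divisor $4D$ is $\cG_Y$-flat outside $E_Y$.
\end{Claim}

\begin{proof}
Let $F=\pi^*(\infty)$. We first treat $2F$. Pull the quadratic differential
\[
\frac{d\xi^2}{(\xi-e_1)\cdots(\xi-e_6)}
\]
back to $O$, and write the result as $g(z)\,dz^2$. It is $\Gamma$-invariant and holomorphic. Its zeros are the points over $\xi=\infty$, and they are double. Consider the meromorphic function
\[
u(z,t)=g(z)(z-t)^4
\]
on $O\times\PP^1$. For $\gamma\in\Gamma$ we have $g(\gamma z)\gamma'(z)^2=g(z)$ and $(\gamma z-\gamma t)^2=(z-t)^2\gamma'(z)\gamma'(t)$. Therefore
\[
u(\gamma z,\gamma t)=\gamma'(t)^2\,u(z,t).
\]
The factor $\gamma'(t)^2$ does not depend on $z$. So the $1$-form $\eta=d_z\log u$ is $\Gamma$-invariant, and it defines a rational form on $Y$.

The divisor of $u$ consists of twice the preimage of $F$, four times the diagonal, and a pole of order four along $\{t=\infty\}$. Near a point off the diagonal we can thus write $u=\delta^2\,v(z,t)\,w(t)$. Here $\delta$ is an equation of the preimage of $F$, the function $v$ is holomorphic and nowhere zero, and $w$ is meromorphic. Using a local coordinate on the second factor in place of $t$ when $t=\infty$, we see that
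\[
dt\wedge\Big(\eta-2\frac{d\delta}{\delta}\Big)=dt\wedge\frac{dv}{v}
\]
is holomorphic. The quotient map is a local biholomorphism over $Y\setminus E_Y$, and the condition on $d\eta$ in Definition \ref{def:flat} is automatic on a surface. Hence $2F$ is $\cG_Y$-flat outside $E_Y$.

Now let $D$ be arbitrary. The divisor $D-(D\cdot F)\Delta$ has degree zero on the generic fibre of $\pi$, which is a projective line. It is therefore linearly equivalent to a combination of components of fibres. All fibres are linearly equivalent to $F$, and $2C_i\sim F-E_i'-E_i''$ by \eqref{eq:fibre}. It follows that $4D$ is linearly equivalent to the sum of a multiple of $2F$ and a divisor supported in $E_Y$.
\end{proof}

Put $X=Y^k$, a rational projective manifold of dimension $2k$. Let $\cG$ be the product of the foliations $\cG_Y$. It has dimension and codimension $k$, and it is given by $\omega=\bigwedge_i\pr_i^*\omega_Y$, where $\omega_Y$ defines $\cG_Y$. Set
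\[
E=\sum_i\pr_i^*E_Y,\qquad M=M_Y^k.
\]
By Claim \ref{claim:flat}, there is an ample divisor $D_Y$ on $Y$ that is $\cG_Y$-flat outside $E_Y$, with a form $\eta_Y$ as in Definition \ref{def:flat}. Put $D=\sum_i\pr_i^*D_Y$ and $\eta=\sum_i\pr_i^*\eta_Y$. The remaining steps rely on the following three properties.
\begin{enumerate}
\item[(a)] $\Sing(\cG)\subset E$, and $M$ is a nonempty compact $\cG$-invariant subset of $X\setminus E$.
\item[(b)] $D$ is ample, and it is $\cG$-flat outside $E$ with form $\eta$.
\item[(c)] $\cH^{2k+2}(M)=0$.
\end{enumerate}
Properties (a) and (b) follow from the corresponding properties on $Y$. For (c), note that $M$ is locally the product of an open subset of $\C^k$ and a subset of $K^k$, and apply \eqref{eq:thin} and Lemma \ref{lem:measure}.

\subsection{Second step}\label{sect:step2}
We now define $\cF$ and show that its normal determinant is ample.

By (b), there is an effective divisor $P$ supported in $E$ such that $\sigma_P\,\omega\wedge(\eta-d\delta/\delta)$ is holomorphic for every local equation $\delta$ of $D$. Only finitely many divisors $Z$ satisfy $0\leq Z\leq P$. We can therefore fix an integer $m>0$ such that $mD$ is very ample and
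\begin{equation}\label{eq:ample}
\det N_\cG\otimes\cO(mD+P-Z)\quad\text{is ample whenever }0\leq Z\leq P.
\end{equation}

Let $V=H^0(X,\cO(mD))$. A local equation $\delta$ of $D$ trivializes $\cO(mD)$, so that each $s\in V$ becomes a holomorphic function. In this trivialization, define
\begin{equation}\label{eq:Phi}
\Phi(s)=\sigma_P\,\omega\wedge\Big(ds+ms\Big(\eta-\frac{d\delta}{\delta}\Big)\Big).
\end{equation}
If $\delta$ is multiplied by a unit $v$, then both $s$ and $\Phi(s)$ are multiplied by $v^m$. Thus \eqref{eq:Phi} defines a linear map
\[
\Phi\colon V\longrightarrow H^0\big(X,\Omega_X^{k+1}\otimes\det N_\cG\otimes\cO(mD+P)\big).
\]

Near a point of $X\setminus E$, choose foliated coordinates $(z,t)$ for $\cG$ and a function $\varphi$ as in Lemma \ref{lem:primitive}. Then
\begin{equation}\label{eq:local}
\Phi(s)=(\text{unit})\cdot dt_1\wedge\dots\wedge dt_k\wedge dh_s,\qquad h_s=e^{m\varphi}s.
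\end{equation}
In particular, $\Phi(s)$ vanishes at such a point exactly when $d_zh_s$ does.

\begin{Claim}\label{claim:divisor}
For every $s$ in a nonempty Zariski open subset of $V$, the form $\Phi(s)$ is nonzero and its zero divisor $Z$ satisfies $0\leq Z\leq P$.
\end{Claim}

\begin{proof}
Let $x\in X\setminus E$. Since $mD$ is very ample, the sections vanishing at $x$ have arbitrary differentials there. Hence the linear map $s\mapsto d_zh_s(x)\in\C^k$ is surjective. It follows that
\[
\{(x,s)\in(X\setminus E)\times V\mid\Phi(s)(x)=0\}
\]
is an algebraic vector subbundle of corank $k$. For general $s$, the zero set of $\Phi(s)$ in $X\setminus E$ is therefore empty or of codimension $k$. As $k\geq2$, it contains no divisor.

Next let $S$ be a component of $E$, and let $a$ be its multiplicity in $P$. The sections $s$ for which $\Phi(s)$ vanishes to order greater than $a$ along $S$ form a linear subspace $V_S$. Suppose that $V_S=V$. From \eqref{eq:Phi} we obtain
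\[
s'\Phi(s)-s\,\Phi(s')=\sigma_P\,\omega\wedge(s'ds-s\,ds').
\]
So $\omega\wedge(s'ds-s\,ds')$ vanishes on $S$ for all $s,s'\in V$. Take $x\in S$ with $\omega(x)\neq0$, which is possible because $\Sing(\cG)$ has codimension at least two. By very ampleness, we can choose $s$ and $s'$ with
\[
s'(x)\neq0,\qquad s(x)=0,\qquad(\omega\wedge ds)(x)\neq0.
\]
This is a contradiction. Hence each $V_S$ is a proper subspace, and it suffices to avoid these finitely many subspaces.
\end{proof}

For $s$ as in Claim \ref{claim:divisor}, the form $\Phi(s)/\sigma_Z$ is holomorphic, and its zero set has codimension at least two. By \eqref{eq:local}, it defines a foliation $\cF_s$ of codimension $k+1$ and dimension $k-1=p$. Its normal determinant is
\[
\det N_{\cF_s}\simeq\det N_\cG\otimes\cO(mD+P-Z),
\]
which is ample by \eqref{eq:ample}. On $X\setminus E$, the functions $t_1,\dots,t_k,h_s$ are local first integrals of $\cF_s$, and the singular set is $\{d_zh_s=0\}$.

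\subsection{Third step}\label{sect:step3}
It remains to choose $s$ so that $\cF_s$ has an invariant set away from its singularities. The candidate is the compact set
\[
M_s=M\cap\{s=0\}.
\]

\begin{Claim}\label{claim:nonempty}
The set $M_s$ is nonempty for every $s\in V$.
\end{Claim}

\begin{proof}
Give $\cO(mD)$ a smooth Hermitian metric of positive curvature. If $s$ had no zero on $M$, then $-\log\|s\|^2$ would be smooth and strictly plurisubharmonic near $M$. Its restriction to $M$ would attain a maximum at some point. The leaf of $\cG$ through that point is contained in $M$, so the maximum principle would fail on it.
\end{proof}

\begin{Claim}\label{claim:transverse}
For Lebesgue almost every $s\in V$, the form $\Phi(s)$ has no zero on $M_s$.
\end{Claim}

\begin{proof}
Put $N=\dim V$. For $x\in X\setminus E$, let
\[
W_x=\{s\in V\mid s(x)=0,\ ds(x)|_{T_\cG}=0\}.
\]
At a zero of $s$ we have $d_zh_s=e^{m\varphi}d_zs$. So $\Phi(s)$ has a zero on $M_s$ if and only if $s\in\bigcup_{x\in M}W_x$.

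By very ampleness, $W_x$ has codimension $k+1$ in $V$, and these spaces form a holomorphic vector bundle over $X\setminus E$. Over a coordinate neighborhood $U$ where this bundle is trivial, $\bigcup_{x\in M\cap U}W_x$ is the image of $(M\cap U)\times\C^{N-k-1}$ under a holomorphic map $U\times\C^{N-k-1}\to V$. By (c) and Lemma \ref{lem:measure}, this product has measure zero in dimension
\[
(2k+2)+2(N-k-1)=2N.
\]
A holomorphic map is locally Lipschitz, so the image has Lebesgue measure zero in $V$. Finitely many such neighborhoods cover $M$.
\end{proof}

Choose $s$ satisfying the conclusions of Claims \ref{claim:divisor} and \ref{claim:transverse}, and put $\cF=\cF_s$. Then $M_s$ is nonempty, compact and disjoint from $\Sing(\cF)$.

Near a point of $M_s$, use the coordinates $(z,t)$ coming from $(O\times\PP^1)^k$. The map $(t,h_s)$ is a submersion there, and its fibres are the plaques of $\cF$. Moreover,
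\begin{equation}\label{eq:transversal}
M_s=\{t\in K^k,\ h_s=0\}.
\end{equation}
Thus $M_s$ is $\cF$-invariant, and it contains a minimal set $M'$.

By Proposition \ref{prop:compactleaf}, the set $M'$ contains no compact leaf. It is not all of $X$, so it is exceptional. By \eqref{eq:transversal}, its intersection with a local transversal is totally disconnected. This intersection has no isolated point: the leaf through such a point would be open in $M'$, hence equal to $M'$ by minimality, hence compact. So $M'$ is transversally a Cantor set, and the Main Theorem is proved.
\end{proof}

\begin{Remark}
The second and third steps apply to any foliation $\cG$ of dimension $k\geq2$ on a projective manifold that satisfies (a), (b) and (c). They give a subfoliation of dimension $k-1$ with ample normal determinant and an exceptional minimal set. If such a $\cG$ existed in codimension at most $k-3$, the conjecture would be false.
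\end{Remark}

\section{Minimal sets transverse to a fibration}\label{sect:fibration}

\begin{proof}[Proof of Theorem \ref{thm:fibration}]
Suppose that such a map $f\colon X\dashrightarrow B$ exists. Resolve its indeterminacy by a projective birational morphism $\mu\colon\widetilde X\to X$ that is an isomorphism near $M$, with $\widetilde X$ smooth. We identify $M$ with its preimage and keep the letter $f$ for the morphism $\widetilde X\to B$.

The image $f(M)$ is compact. It is also open, because $f$ is locally biholomorphic on the leaves of $M$. Hence $f(M)=B$. Note also that $f$ is a submersion near $M$.

Let $\omega$ define $\cF$, and put $L=\mu^*\det N_\cF$, which is nef and big. Wedging $\mu^*\omega$ with the pull-backs of local generators of $K_B$ gives a section
\[
\sigma\in H^0(\widetilde X,K_{\widetilde X/B}+L).
\]
By transversality, $\sigma$ has no zero on $M$.

\bigskip
Fix an ample divisor $A$ on $B$. By Kodaira's lemma, $L\sim_\Q A_0+E_0$ with $A_0$ an ample and $E_0$ an effective $\Q$-divisor. Choose a rational number $0<\theta<1$ so small that $(\widetilde X,\theta E_0)$ is Kawamata log terminal. Since $L$ is nef, $(1-\theta)L+\theta A_0$ is ample. It remains ample after we subtract $\varepsilon f^*A$, for a small rational $\varepsilon>0$.

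Let $H$ be a general member of a large multiple of this last ample class, divided by that multiple. By Bertini's theorem, $\Theta=H+\theta E_0$ is an effective $\Q$-divisor such that
\[
(\widetilde X,\Theta)\ \text{is log canonical},\qquad\Theta\sim_\Q L-\varepsilon f^*A.
\]
Take $m>0$ so divisible that $m\Theta$ is integral, $a=m\varepsilon$ is an integer, and $m\Theta\sim mL-af^*A$. Put
\[
\cE=f_*\cO\big(m(K_{\widetilde X/B}+L)\big).
\]
By Theorem \ref{thm:wp} and the projection formula, $\cE\otimes A^{-a}$ is weakly positive. Applying the definition with $\alpha=2$, we find $\beta>0$ such that
\[
(\Sym^{2\beta}\cE)^{**}\otimes A^{-c},\qquad c=(2a-1)\beta>0,
\]
is generated by global sections at a general point $b\in B$. We may assume that $\cE$ is locally free at $b$.

\bigskip
Pick $x\in M\cap f^{-1}(b)$. Evaluation at $x$ is a linear form on the fibre of $\cE$ at $b$. It is nonzero, because $\sigma^m(x)\neq0$. Its $2\beta$-th power is a nonzero linear form on the fibre of $\Sym^{2\beta}\cE$. Hence some global section $\tau$ of the sheaf above has nonzero value under it.

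Let $B_0\subset B$ be the open set where the torsion-free sheaf $\cE$ is locally free. Its complement has codimension at least two. By multiplication, $\tau$ yields a section $\widetilde\tau$ of
\[
2\beta m(K_{\widetilde X/B}+L)-cf^*A
\]
over $f^{-1}(B_0)$, with $\widetilde\tau(x)\neq0$. Since $f$ is a submersion near $M$, the complement of $f^{-1}(B_0)$ has codimension at least two there. So $\widetilde\tau$ extends holomorphically to a neighborhood of $M$. Consequently
\[
u=\widetilde\tau/\sigma^{2\beta m}
\]
is a holomorphic section of $f^*A^{-c}$ near $M$, and $u(x)\neq0$.

Give $A$ a smooth Hermitian metric of positive curvature, and use the induced metric on $f^*A^{-c}$. On $M$, the function $\|u\|$ attains a positive maximum at some point $x_0$. The restriction of $f$ to the leaf through $x_0$ is locally biholomorphic. Therefore $\log\|u\|^2$ is strictly plurisubharmonic on this leaf near $x_0$. This violates the maximum principle and proves the theorem.
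\end{proof}

\end{document}
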